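\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\EE}{{\mathbb E}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{open}{Open Question}

\begin{document}

\title{Preassigning Automorphism Groups by Truncating Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Schulte and Williams that every finite
group is the automorphism group of a convex polytope, including their bound on
the dimension. For $n\geq 3$ and any subgroup $\Gamma$ of $S_{n+1}$, a sequence
of $n|\Gamma|$ vertex truncations turns the $n$-dimensional permutahedron into a
simple polytope whose automorphism group and symmetry group are both $\Gamma$.
\end{abstract}

\section{Introduction}\label{intro}

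Highly symmetric polytopes have very special automorphism groups, but general
polytopes do not. Schulte and Williams~\cite{SW} proved that every finite group
is the automorphism group of a spherical abstract polytope, that this polytope
can be realized convexly, and that rank at most $n$ suffices for subgroups of the
symmetric group $S_{n+1}$ (see Theorem~\ref{main} for one small exception). They
insert nested Schlegel diagrams into the barycentric subdivision of an orbit
polytope, tune the valencies so that the subdivision can be recovered, and then
establish convexity by a separate argument. The method was extended
in~\cite{SSW} to subgroups of the automorphism group of any convex polytope of
dimension at least $3$, and this extension was applied in~\cite{CLS}.

A shorter proof of existence is due to Doignon~\cite{Doi}. He invokes Frucht's
theorem~\cite{Fru} to obtain a graph with the given group, associates a
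$0/1$-polytope with the graph, determines the edges of that polytope, and shows by
a case analysis that its automorphisms fix the origin. The dimension is the number
of nodes of the graph, so this route does not give the bound of~\cite{SW}.

Here we obtain the full theorem from a single operation, cutting off a vertex.
The polytope is convex throughout, there are no combinatorial parameters to tune,
and neither Frucht's theorem nor any other realization theorem is used. We make
$n$ cuts near each point of one orbit of vertices of the permutahedron. The last
cuts produce the only simplex facets, and the neighbors of such a facet have
different numbers of vertices. These two facts determine the automorphism group.

The general plan of attaching an asymmetric marker along a free orbit goes back
to Frucht. Starting from the orbit of a generic point under coordinate
permutations, and detecting the markers by counting incidences, are ideas
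from~\cite{SW}. Our marker is the dual of a familiar object, a chain of simplices
stacked as in the Boerdijk--Coxeter helix. What is new is the observation that
this one marker, placed on the permutahedron, is all that is needed.

\section{Basic Notions}

We refer to \cite{Zie} for convex polytopes and to \cite{MS} for abstract
polytopes. The \emph{automorphism group} $\Gamma(P)$ of a convex $n$-polytope $P$
is that of its face lattice, which is a finite abstract polytope of rank $n$. The
\emph{symmetry group} $G(P)$ consists of the isometries of the affine hull of $P$
that preserve $P$. A symmetry is determined by its action on the vertices, so
$G(P)\leq\Gamma(P)$. The \emph{size} $|F|$ of a facet $F$ is its number of
vertices. Thus $|F|\geq n$, with equality exactly when $F$ is a simplex.

A convex $n$-polytope is \emph{simple} if each vertex lies in exactly $n$ facets.
The edges at a vertex are then the intersections of $n-1$ of these facets. To
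\emph{truncate} a vertex $u$ of a simple $n$-polytope is to intersect the polytope
with a closed half-space that misses $u$ and has all other vertices in its
interior. The closure of the part removed is the \emph{cap}; it can be made to lie
in any given neighborhood of $u$. The vertex $u$ is replaced by $n$ new vertices,
one on each edge at $u$. Hence the polytope remains simple, and its facets change
as follows (a facet keeps its name when it is trimmed).
\begin{enumerate}
\item[(T1)] There is one new facet, a simplex. It meets exactly the $n$ facets
that contained $u$, and its intersection with any $n-1$ of them is a vertex.
\item[(T2)] Each facet that contained $u$ loses one vertex and gains $n-1$, so its
size grows by $n-2$. The other facets are unchanged.
\end{enumerate}

The \emph{permutahedron} $Q\subset\EE^{n+1}$ is the convex hull of the points
obtained from $v:=(1,2,\ldots,n+1)$ by permuting coordinates. It is a simple
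$n$-polytope with these $(n+1)!$ points as vertices, and two vertices are joined
by an edge exactly when they differ by an interchange of two consecutive values
$k,k+1$ (see \cite[Example~0.10]{Zie}). Adjacent vertices are permutations of
opposite parity, so the edge graph has no triangles. Therefore, when $n\geq 3$,
every facet of $Q$ has size greater than $n$.

\section{The Construction}\label{construction}

Let $n\geq 3$, and let $\Gamma$ be a subgroup of $S_{n+1}$, acting on $Q$ by
permuting coordinates. The points $\gamma(v)$, $\gamma\in\Gamma$, are distinct, so
there is an open ball $B$ about $v$ whose images $\gamma(B)$ are pairwise
disjoint.

Let $F_1,\ldots,F_n$ be the facets of $Q$ containing $v$. For $i=1,\ldots,n$ in
turn, truncate the vertex
\[ v_i := F_i\cap F_{i+1}\cap\cdots\cap F_{i+n-1} \]
of the current polytope, keeping the cap inside $B$, and call the new facet
$F_{i+n}$. This is possible because $v_1=v$ and because, by (T1), step $i$ creates
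the vertex $v_{i+1}=F_{i+1}\cap\cdots\cap F_{i+n}$, which lies in the cap and hence
in $B$. Let $Q'$ be the polytope reached after step $n$, and put
\[ P := \bigcap_{\gamma\in\Gamma}\gamma(Q'). \]
Then $\Gamma\leq G(P)$. Since $\gamma(Q')$ differs from $Q$ only by caps inside
$\gamma(B)$, and these balls are disjoint, $P$ arises from $Q$ by repeating the same
$n$ truncations independently in each ball. In particular, $P$ is a simple convex
$n$-polytope that coincides with $Q'$ in $B$. Its facets are the trimmed facets of
$Q$ and the new facets $\gamma(F_{n+1}),\ldots,\gamma(F_{2n})$, which lie in
$\gamma(B)$, for $\gamma\in\Gamma$.

\begin{lemma}\label{sizes}
The simplex facets of $P$ are precisely the facets $\gamma(F_{2n})$,
$\gamma\in\Gamma$. The facets that meet $F_{2n}$, other than itself, are
$F_n,\ldots,F_{2n-1}$, and their sizes are distinct.
\end{lemma}

\begin{proof}
For $0\leq j\leq n-1$, the facet $F_{2n-j}$ is created as a simplex in step $n-j$
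and contains the truncated vertex in each of the $j$ remaining steps. The facet
$F_n$ starts with size greater than $n$ and contains the truncated vertex in all
$n$ steps; cuts in other balls cannot lower its size. So by (T2) the sizes in $P$
satisfy
\[ |F_{2n-j}| = n+j(n-2)\quad (0\leq j\leq n-1), \qquad |F_n|>n+n(n-2). \]
As $n\geq 3$, this gives $n=|F_{2n}|<|F_{2n-1}|<\cdots<|F_n|$. The trimmed facets of
$Q$ still have size greater than $n$, so the first assertion follows. The facets
meeting $F_{2n}$ are given by (T1), applied to step $n$.
\end{proof}

\begin{lemma}\label{aut}
$\Gamma(P)=G(P)=\Gamma$.
\end{lemma}

\begin{proof}
Since $\Gamma\leq G(P)\leq\Gamma(P)$, it suffices to show that each
$\alpha\in\Gamma(P)$ lies in $\Gamma$. Automorphisms preserve sizes, so by
Lemma~\ref{sizes} we have $\alpha(F_{2n})=\gamma(F_{2n})$ for some
$\gamma\in\Gamma$. Then $\beta:=\gamma^{-1}\alpha$ fixes $F_{2n}$ and permutes
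$F_n,\ldots,F_{2n-1}$. These have distinct sizes, so $\beta$ fixes each of them.
In particular, $\beta$ fixes all $n$ facets at the vertex $v_{n+1}$.

The rest is standard. If $\beta$ fixes all facets at a vertex $u$, then it fixes
$u$ and each edge $uw$ at $u$, and hence $w$. Of the $n$ facets at $w$ it fixes the
$n-1$ that contain $u$, and therefore also the last one. The edge graph is
connected, so $\beta$ fixes every vertex. Thus $\alpha=\gamma$.
\end{proof}

We can now state the theorem of Schulte and Williams
\cite[Theorems~3.1 and~3.2]{SW}, in a slightly stronger form.

\begin{theorem}\label{main}
Every finite group is the automorphism group of a convex polytope. More precisely,
let $\Gamma$ be isomorphic to a subgroup of $S_{n+1}$, and suppose that
$(n,\Gamma)\neq(2,C_3)$. Then there is a simple convex $d$-polytope $P$, with
$d\leq n$, such that $\Gamma(P)=G(P)\cong\Gamma$. Its face lattice is a finite
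abstract polytope of rank $d$, isomorphic to a face-to-face tessellation of the
$(d-1)$-sphere by topological copies of convex $(d-1)$-polytopes.
\end{theorem}

\begin{proof}
For $n\geq 3$, Lemma~\ref{aut} provides $P$ with $d=n$. By Cayley's theorem every
finite group, $C_3$ included, embeds in $S_{n+1}$ for some $n\geq 3$, which proves
the first sentence. For $n\leq 2$ the groups to consider are $S_1$, $S_2$ and $S_3$,
and we take a point, a segment and an equilateral triangle, respectively. Radial
projection of the boundary of $P$ from an interior point gives the tessellation.
\end{proof}

The pair $(2,C_3)$ is not excluded in the statement in \cite{SW}, where cyclic
groups of order at least $3$ are realized in dimension $3$, but it has to be. A
finite abstract polytope of rank at most $2$ is a point, a segment or a polygon,
so its automorphism group is trivial or has even order. Our construction with
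$n=3$ realizes $C_3$ in the least possible rank.

\section{Concluding Remarks and Open Problems}

The polytope $P$ of Section~\ref{construction} has $(n+1)!+n(n-1)|\Gamma|$ vertices
and $2^{n+1}-2+n|\Gamma|$ facets. For $n=3$ it is a truncated octahedron in which
each vertex of one $\Gamma$-orbit has given way to three new faces: a triangle, a
quadrilateral and a pentagon.

Very little about the permutahedron was used, and its own automorphism group was
never needed. The proof applies unchanged to any simple polytope of dimension at
least $3$ without simplex facets, and to any group of its symmetries under which
some vertex has trivial stabilizer. On the other hand, we do not recover the
additional properties of Doignon's polytopes~\cite{Doi}, such as having $0/1$
coordinates.

Schulte and Williams asked whether their polytopes can be made simplicial or
cubical \cite[Open Question~2]{SW}. The polar of $P$ with respect to its centroid
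is simplicial and $\Gamma$-invariant, and its face lattice is that of $P$ with the
order reversed. Hence, for $n\geq 3$, every subgroup of $S_{n+1}$ is both the
automorphism group and the symmetry group of a \emph{simplicial} convex
$n$-polytope. This answers the first half of their question. Our method does not
settle the second half.

\begin{open}[Schulte and Williams]
Does every finite group occur as the automorphism group of a cubical convex
polytope?
\end{open}

\end{document}
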